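\documentclass[12pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathbb{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hP}{\hat\Phi_n}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{Cov}

\title{A necessary and sufficient condition for asymptotic normality of smoothed isotonic estimators in the Cox model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kernel smoothed maximum likelihood and Grenander-type estimators of a nondecreasing baseline hazard $\lambda_0$ in the Cox model, without assuming that $\lambda_0$ is differentiable or strictly increasing. For all bandwidths $b\to0$ with $nb\to\infty$, the two estimators are asymptotically equivalent and their distribution is approximated by that of an explicit functional of Brownian motion. They have a nondegenerate normal limit at rate $\sqrt{nb}$ if and only if the increments of $\lambda_0$ on the scale of the bandwidth are of larger order than $(nb)^{-1/2}$. For smooth hazards we also prove a Kiefer--Wolfowitz theorem for the Breslow estimator, and show that the difference of the two estimators, multiplied by $n^{2/3}$, tends to a positive constant.
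\end{abstract}

\section{Introduction}

In the regression model of Cox~\cite{Cox}, covariates act multiplicatively on a baseline hazard $\lambda_0$ that is otherwise left free. When the risk is known to grow with time, it is natural to estimate $\lambda_0$ under that restriction. Lopuha\"a and Nane~\cite{LN} analyzed two such estimators: the maximum likelihood estimator, and a Grenander-type estimator obtained from the convex minorant of the Breslow estimator. Both are step functions and converge at rate $n^{1/3}$ at points where $\lambda_0'>0$.

Faster rates become possible when isotonization is combined with smoothing. For regression this goes back to Mukerjee~\cite{Muk} and Mammen~\cite{Mam}. Van der Vaart and van der Laan~\cite{VL} isotonized a kernel density estimator and found that its limit behavior changes at bandwidths of order $n^{-1/3}$. Smoothed isotonic estimators of a hazard without covariates are treated in~\cite{GJ13,GJ14,LM17}. Durot and Lopuha\"a~\cite{DL} compare the smoothed Grenander-type estimator with the ordinary kernel estimator through a theorem of Kiefer--Wolfowitz type~\cite{KW}, for models that admit a strong embedding. Their bound makes the two equivalent for bandwidths $b\gg n^{-1/3}(\log n)^{4/3}$, provided the derivative of the target is bounded away from zero and infinity.

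For the Cox model, kernel smoothed versions of the two estimators of~\cite{LN} were proposed by Nane~\cite{Nane}, and their limit distribution was found by Lopuha\"a and Musta~\cite{LM}. Theorem~3.5 of that paper, which is our starting point, states that they are asymptotically equivalent and normal at rate $n^{m/(2m+1)}$. It assumes that $b\sim cn^{-1/(2m+1)}$, that $\lambda_0$ is $m\ge2$ times continuously differentiable, and that $\lambda_0'$ is uniformly bounded away from zero and infinity. It also requires smoothness of the at-risk function and moments of the form $\E[|Z|^2e^{4\beta'Z}]$ for the covariate. The remainder bounds in~\cite{LM} are negligible for $b\gg n^{-2/9}$, and the absence of a Kiefer--Wolfowitz theorem for the Breslow estimator is named there as the main obstacle. Later, Durot and Musta~\cite{DM} obtained exponential tail bounds and a local embedding in the Cox model, again for a derivative bounded away from zero, and used them to study the $L_p$-error of the unsmoothed estimator.

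We determine exactly when the smoothed estimators are asymptotically normal at the kernel rate. Let $\lambda_0$ be continuous and positive at $x$ and not constant to the right of $x$, and let $b\to0$ and $nb\to\infty$. Then the two estimators are always asymptotically equivalent. For a kernel such as the triweight, they have a nondegenerate normal limit at rate $\sqrt{nb}$, for some choice of centering, if and only if
\[
\sqrt{nb}\,\{\lambda_0(x+bt)-\lambda_0(x+bs)\}\to\infty\qquad\text{for all }-1<s<t<1 .
\]
When $\lambda_0'(x)>0$, this means $nb^3\to\infty$. For the smoothness and the bandwidth of~\cite{LM}, it means that some derivative of order less than $m$ is nonzero at $x$. To our knowledge this characterization is new even without covariates. It rests on a Gaussian approximation that is valid whether or not the condition holds. The closest results of that kind concern unsmoothed estimators: Wright~\cite{Wright} and Mallick, Sarkar and Kuchibhotla~\cite{MSK} obtain pointwise limits in isotonic regression with power-type and general convex drifts, and Jankowski~\cite{Jan} treats fixed linear functionals of the Grenander estimator in the presence of flat parts.

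Our proof does not use the $L_2$-bounds of~\cite{GJ14,LM}. We localize the estimators by a deterministic inequality that holds for every monotone hazard. We compare them by showing that the maximum likelihood estimator is never smaller than the Grenander-type estimator. The hardest part is necessity, since a normal limit with a different mean or variance has to be excluded. For this we combine Cram\'er's decomposition theorem with bounds on a moment generating function that go beyond its leading term.

Section~\ref{sec:model} fixes the model and the assumptions, and Section~\ref{sec:main} contains the main theorem. In Section~\ref{sec:second} we return to smooth hazards, state the Kiefer--Wolfowitz theorem, and find the exact order of the differences between the estimators. Some comments follow in Section~\ref{sec:disc}. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{The Cox regression model}\label{sec:model}

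We observe $n$ independent copies $(T_i,\Delta_i,Z_i)$ of $(T,\Delta,Z)$, where $T=\min(X,C)$, $\Delta=\1_{\{X\le C\}}$ and $Z\in\R^d$. Given $Z=z$, the event time $X$ and the censoring time $C$ are nonnegative and independent, $C$ has a continuous distribution, and $X$ has hazard rate $\lambda_0(t)e^{\beta_0'z}$. Let $\tau_H$ be the right end point of the support of $T$, and let $T_{(n)}=\max_iT_i$. Throughout, $\lambda_0$ is finite and nondecreasing on $[0,\tau_H)$, and $\Lambda_0(t)=\int_0^t\lambda_0(u)\dd u$. Define
\[
\Phi(t;\beta)=\E\big[\1_{\{T\ge t\}}e^{\beta'Z}\big],\qquad
\Phi_n(t;\beta)=\frac1n\sum_{i=1}^n\1_{\{T_i\ge t\}}e^{\beta'Z_i},
\]
and write $\Phi=\Phi(\cdot\,;\beta_0)$ and $\hP=\Phi_n(\cdot\,;\hat\beta_n)$, where $\hat\beta_n$ is an estimator of $\beta_0$. The function $\Phi$ is continuous and positive on $[0,\tau_H)$, and $H^{uc}(t)=\p(T\le t,\Delta=1)$ has density $h=\lambda_0\Phi$. We fix $x\in(0,\tau_H)$ and use the following conditions.
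\begin{itemize}
\item[(C1)] $\tau_H<\infty$.
\item[(C2)] $\E[e^{\beta'Z}]<\infty$ for $\beta$ in a neighborhood of $\beta_0$, and $\sqrt n(\hat\beta_n-\beta_0)=O_p(1)$.
\item[(C3)] $\lambda_0$ is continuous and positive at $x$, and is not constant on $[x,\tau_H)$.
\end{itemize}
All three hold in the setting of Theorem~3.5 in~\cite{LM}, where $\hat\beta_n$ maximizes the partial likelihood; see~\cite{Tsi} for its rate. Remark~\ref{rem:flat} shows that the last part of (C3) cannot be omitted.

By (C2), $\E[|Z|e^{\beta_0'Z+\epsilon|Z|}]<\infty$ for small $\epsilon>0$. The mean value theorem and the law of large numbers, together with the monotonicity of $\Phi_n$, therefore give
\begin{equation}\label{eq:Phi}
\sup_t|\hP(t)-\Phi_n(t;\beta_0)|=O_p(n^{-1/2}),\qquad \sup_t|\hP(t)-\Phi(t)|=o_p(1).
\end{equation}
It is convenient to use the left-continuous version of the Breslow estimator,
\[
\Lambda_n(t)=\int_{[0,t)}\frac{\mathrm{d}V_n}{\hP},\qquad\text{where }V_n(t)=\frac1n\sum_{i=1}^n\Delta_i\1_{\{T_i<t\}}.
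\]
This choice does not affect its greatest convex minorant (GCM) on $[0,T_{(n)})$.

The kernel $k$ is a Lipschitz function on $\R$ that vanishes outside $[-1,1]$ and integrates to one. It may take negative values. We call it $m$-orthogonal if $\int k(y)y^j\dd y=0$ for $1\le j<m$. We write $k_b(u)=b^{-1}k(u/b)$, where the bandwidth $b=b_n$ tends to zero.

\section{Smoothed isotonic estimators}\label{sec:main}

Let $I=[A,B]\subset[0,T_{(n)}]$ and let $w$ be one of the weights $1$ and $\hP$. The left slope of the GCM of the diagram $\{(\int_A^tw(s)\dd s,\int_{[A,t)}w\dd\Lambda_n):t\in I\}$ is given by the max-min formula (see~\cite{RWD})
\begin{equation}\label{eq:maxmin}
\lambda_n^{w,I}(t)=\sup_{A\le u<t}\ \inf_{t\le v\le B}\ \frac{\int_{[u,v)}w\dd\Lambda_n}{\int_u^vw(s)\dd s},\qquad A<t<B .
\end{equation}
The height of the diagram above its minorant is
\[
\Gamma_n^{w,I}(t)=\int_{[A,t)}w\dd\Lambda_n-\int_A^tw(s)\lambda_n^{w,I}(s)\dd s\ \ge0 .
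\]
It vanishes at $A$, at $B$, and at the jumps of $\lambda_n^{w,I}$. For $I=[0,T_{(n)}]$, the weight $1$ gives the Grenander-type estimator $\tilde\lambda_n$, the slope of the GCM $\tilde\Lambda_n$ of $\Lambda_n$. Since $\hP\dd\Lambda_n=\mathrm{d}V_n$, the weight $\hP$ gives the maximum likelihood estimator $\hat\lambda_n$ of~\cite[Lemma~1]{LN}, apart from its values at finitely many points. The estimators of interest are
\[
\tilde\lambda_n^{SG}(x)=\int k_b(x-u)\tilde\lambda_n(u)\dd u,\qquad
\hat\lambda_n^{SM}(x)=\int k_b(x-u)\hat\lambda_n(u)\dd u .
\]
They are well defined with probability tending to one, and $\lambda_n^{SI}$ stands for either of them. We compare them with the ordinary kernel estimator and its natural centering,
\[
\lambda_n^s(x)=\int k_b(x-u)\dd\Lambda_n(u),\qquad \lambda_{0,b}(x)=\int k_b(x-u)\lambda_0(u)\dd u .
\]

The argument consists of four lemmas, all proved in Section~\ref{sec:proofs}. The first holds for every sample and allows us to treat both estimators at once.

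\begin{lemma}\label{le:order}
Let $I\subset[0,T_{(n)}]$ be a compact interval and let $w=\hP$. Then $\lambda_n^{w,I}\ge\lambda_n^{1,I}$; in particular $\hat\lambda_n\ge\tilde\lambda_n$. Moreover, for $u<v$ in $I$,
\begin{equation}\label{eq:identity}
\int_u^vw\,\big(\lambda_n^{w,I}-\lambda_n^{1,I}\big)\dd s
=\Big[w\,\Gamma_n^{1,I}-\Gamma_n^{w,I}\Big]_u^v+\int_{[u,v)}\Gamma_n^{1,I}(s+)\dd(-w)(s).
\end{equation}
\end{lemma}

Next we introduce the Gaussian counterpart of the problem. For a function $Y$ on a closed, possibly unbounded, interval $I$ and for $t$ in the interior of $I$, let
\[
\ell_IY(t)=\sup_{u\in I,\,u<t}\ \inf_{v\in I,\,v\ge t}\ \frac{Y(v)-Y(u)}{v-u}.
\]
Let $W$ be a standard two-sided Brownian motion. For a convex function $D:\R\to\R$ and a function $g$ of bounded variation with bounded support, put
\[
L_g^I(D)=\int_Ig(t)\big\{\ell_I(W+D)(t)-D'(t)\big\}\dd t,\qquad L_g(D)=L_g^{\R}(D).
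\]
These variables are finite for every $D$; see Lemma~\ref{le:mgf}. The relevant drift is
\begin{equation}\label{eq:Dn}
D_n(t)=\frac{\sqrt{nb}}{\sigma_0}\int_0^t\{\lambda_0(x+bs)-\lambda_0(x)\}\dd s,\qquad \sigma_0^2=\frac{\lambda_0(x)}{\Phi(x)} .
\end{equation}
In this formula only, $\lambda_0$ is continued by constants outside an interval $[0,M]$ with $x<M<\tau_H$.

\begin{lemma}\label{le:approx}
Suppose that (C1)--(C3) hold, $b\to0$ and $nb\to\infty$. Let $g$ have bounded variation and bounded support, and define
\[
S_n=\frac{\sqrt{nb}}{\sigma_0}\int g(t)(\tilde\lambda_n-\lambda_0)(x+bt)\dd t,\qquad
K_n=\frac{\sqrt{n/b}}{\sigma_0}\int g\Big(\frac{u-x}b\Big)\dd(\Lambda_n-\Lambda_0)(u).
\]
Then the bounded Lipschitz distance between the laws of $(S_n,K_n)$ and $(L_g(D_n),\int g\dd W)$ tends to zero. Replacing $\tilde\lambda_n$ by $\hat\lambda_n$ changes $S_n$ by $o_p(1)$.
\end{lemma}

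In the next two lemmas, $(D_n)$ is an arbitrary sequence of convex functions on $\R$, and $D_n''$ denotes the second derivative as a measure. We call $t$ a \emph{point of explosion} if $D_n''((t-\epsilon,t+\epsilon))\to\infty$ for every $\epsilon>0$.

\begin{lemma}\label{le:suff}
Let $g$ have bounded variation and bounded support. If every point in the support of $\mathrm{d}g$ is a point of explosion, then $L_g(D_n)\to\int g\dd W$ almost surely.
\end{lemma}

\begin{lemma}\label{le:nec}
Let $g$ be Lipschitz with bounded support. Suppose that $\sup_nD_n''(J)<\infty$ for an open interval $J$ on which $g$ is not constant. Then there are no constants $c_n$ for which $L_g(D_n)-c_n$ converges in distribution to a nondegenerate normal law.
\end{lemma}

Together, these lemmas give the main result.

\begin{theo}\label{theo:main}
Suppose that (C1)--(C3) hold, $b\to0$ and $nb\to\infty$. Let $g(t)=k(-t)$.
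\begin{itemize}
\item[(i)] We have $\sqrt{nb}\,\{\hat\lambda_n^{SM}(x)-\tilde\lambda_n^{SG}(x)\}\to0$ in probability. The sequence $\sqrt{nb}\,\{\lambda_n^{SI}(x)-\lambda_{0,b}(x)\}$ is tight, and the bounded Lipschitz distance between its law and that of $\sigma_0L_g(D_n)$, with $D_n$ from~\eqref{eq:Dn}, tends to zero.
\item[(ii)] The following statements are equivalent.
\begin{itemize}
\item[(a)] For all $s<t$ such that $k$ is not constant on $(s,t)$,
\[
\sqrt{nb}\,\{\lambda_0(x-bs)-\lambda_0(x-bt)\}\to\infty .
\]
\item[(b)] $\sqrt{nb}\,\{\lambda_n^{SI}(x)-\lambda_n^s(x)\}\to0$ in probability.
\item[(c)] $\sqrt{nb}\,\{\lambda_n^{SI}(x)-\lambda_{0,b}(x)\}\xrightarrow{d}N\big(0,\sigma_0^2\int k^2(y)\dd y\big)$.
\item[(d)] For some constants $c_n$, the sequence $\sqrt{nb}\,\{\lambda_n^{SI}(x)-c_n\}$ converges in distribution to a nondegenerate normal law.
\end{itemize}
\end{itemize}
\end{theo}

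\begin{proof}
For this $g$ we have $\sigma_0S_n=\sqrt{nb}\{\tilde\lambda_n^{SG}(x)-\lambda_{0,b}(x)\}$ and $\sigma_0K_n=\sqrt{nb}\{\lambda_n^s(x)-\lambda_{0,b}(x)\}$. Thus (i) follows from Lemma~\ref{le:approx}, with tightness supplied by Lemma~\ref{le:mgf}.

Under (a), every point in the support of $\mathrm{d}g$ is a point of explosion. Lemmas~\ref{le:approx} and~\ref{le:suff} then give $S_n-K_n\to0$ in probability, which is (b). Since $K_n$ converges in distribution to $\int g\dd W$, (b) implies (c), and (c) clearly implies (d). Finally, by (i), statement (d) implies that a translate of $L_g(D_n)$ has a nondegenerate normal limit. If (a) failed for some $s<t$, then $D_n''((-t,-s))$ would be bounded along a subsequence, in contradiction with Lemma~\ref{le:nec}.
\end{proof}

For the bandwidth used in~\cite{LM}, the theorem takes the following form.

\begin{cor}\label{cor:m}
Suppose that (C1)--(C3) hold, that $\lambda_0$ is $m\ge2$ times differentiable at $x$, that $k$ is $m$-orthogonal, and that $n^{1/(2m+1)}b\to c\in(0,\infty)$. If $\lambda_0^{(j)}(x)\ne0$ for some $1\le j<m$, then
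\[
n^{m/(2m+1)}\{\lambda_n^{SI}(x)-\lambda_0(x)\}\xrightarrow{d}
N\Big(\frac{(-c)^m}{m!}\lambda_0^{(m)}(x)\int k(y)y^m\dd y,\ \frac{\sigma_0^2}{c}\int k^2(y)\dd y\Big).
\]
Otherwise, the left hand side has no nondegenerate normal limit.
\end{cor}

\begin{proof}
If the first nonzero derivative has order $j<m$, then by monotonicity $j$ is odd and $\lambda_0^{(j)}(x)>0$. Condition (a) holds because $\sqrt{nb}\,b^j\to\infty$, and Taylor's formula for $\lambda_{0,b}(x)$ gives the mean. If there is no such $j$, the expression in (a) is $O(\sqrt{nb}\,b^m)=O(1)$.
\end{proof}

When $\lambda_0$ behaves like a power near $x$, we obtain the limit distribution for every order of the bandwidth, including those for which $nb$ stays bounded. The proof is given in Section~\ref{sec:proofs}.

\begin{cor}\label{cor:power}
Suppose that (C1)--(C2) hold and that $\lambda_0(x+t)-\lambda_0(x)\sim a\sgn(t)|t|^\alpha$ as $t\to0$, for some $a,\alpha>0$. Let $b\to0$ and $n^{1/(2\alpha+1)}b\to c\in[0,\infty]$. If $c=\infty$, then statements (a)--(d) of Theorem~\ref{theo:main} hold. If $c<\infty$, then
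\[
n^{\alpha/(2\alpha+1)}\{\lambda_n^{SI}(x)-\lambda_0(x)\}\xrightarrow{d}\int k(y)\,\ell(-cy)\dd y,
\]
where $\ell$ is the left slope of the GCM of $t\mapsto\sigma_0W(t)+a|t|^{\alpha+1}/(\alpha+1)$ on $\R$.
\end{cor}

For $c=0$ the limit is $\ell(0)$, the law found in~\cite{Wright} for unsmoothed isotonic regression.

\begin{re}\label{rem:flat}
If $\lambda_0$ is constant on $[x,\tau_H)$, even tightness may fail. Take $Z=0$, $\lambda_0=1$ and $\p(C>t)=(1-t)^2$ on $[0,1]$. Let $\delta=n^{-1/3}$ and $t_n=1-K\delta$. The process $\Phi_n/\Phi$ is a martingale whose variance at $t_n$ is at most $1/(n\Phi(t_n))\to0$, so it tends to one uniformly on $[0,t_n]$. The predictable variation of $\Lambda_n-\Lambda_0$ at $t_n$ is therefore at most $3\delta^2/K$ with probability tending to one. By Lenglart's inequality we can fix $K\ge4$ such that $\sup_{[0,t_n]}|\Lambda_n-\Lambda_0|\le\delta$ with probability at least $1/2$ for large $n$. At time $t_n$ at most $K^2n^{1/3}$ subjects are at risk, with probability tending to one. Given the past, none of them then fails before time $1$ with probability at least $(1-K\delta)^{K^2n^{1/3}}\to e^{-K^3}$. Also $\p(T_{(n)}>1-\delta)\to1$. On the intersection of these events, taking $v=T_{(n)}$ in~\eqref{eq:maxmin} gives $\tilde\lambda_n\le1-(K-3)\delta$ on $(0,t_n]$. Hence, for $k\ge0$ and $b=n^{-1/5}$, we have $\sqrt{nb}\{\tilde\lambda_n^{SG}(x)-1\}\le-n^{1/15}$ with probability bounded away from zero.
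\end{re}

\section{Second order results for smooth hazards}\label{sec:second}

We now ask how close the estimators are when $\lambda_0$ increases at a linear rate. The first result is the Kiefer--Wolfowitz theorem for the Breslow estimator, on intervals that stay away from $\tau_H$.

\begin{theo}\label{theo:KW}
Suppose that (C1)--(C2) hold and $\E[e^{2\beta_0'Z}]<\infty$. Let $0\le A<B<\tau_H$. Assume that, for some $c>0$, we have $\lambda_0(t)-\lambda_0(s)\ge c(t-s)$ for all $s<t$ in a neighborhood of $[A,B]$ relative to $[0,\tau_H)$. Then
\[
\sup_{t\in[A,B]}|\Lambda_n(t)-\tilde\Lambda_n(t)|=O_p\big((n^{-1}\log n)^{2/3}\big).
\]
\end{theo}

Integration by parts turns this into a bound of order $b^{-1}(n^{-1}\log n)^{2/3}$ for $\tilde\lambda_n^{SG}-\lambda_n^s$, as in~\cite{DL}. The true order is smaller. To describe it, let $\zeta$ be the difference between $W(t)+t^2$ and its GCM on $\R$. This stationary process is familiar from~\cite{KL}. Put
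\[
\kappa_1=\E[\zeta(0)],\qquad \kappa_2=\int_\R\cov(\zeta(0),\zeta(t))\dd t,\qquad
\rho(t)=\Big(\frac{2\lambda_0(t)^2}{\lambda_0'(t)\Phi(t)^2}\Big)^{1/3}.
\]

\begin{theo}\label{theo:second}
Suppose that (C1)--(C2) hold and $\E[e^{2\beta_0'Z}]<\infty$. Assume that, near $x$, $\lambda_0$ is twice and $\Phi$ is once continuously differentiable, and that $\lambda_0'(x)>0$. Let $b\to0$ and $nb^3\to\infty$. Then $\kappa_1,\kappa_2\in(0,\infty)$,
\begin{equation}\label{eq:SMSG}
n^{2/3}\{\hat\lambda_n^{SM}(x)-\tilde\lambda_n^{SG}(x)\}\to-\kappa_1\rho(x)\frac{\Phi'(x)}{\Phi(x)}>0
\end{equation}
in probability, and
\begin{equation}\label{eq:SGK}
\tilde\lambda_n^{SG}(x)-\lambda_n^s(x)=-n^{-2/3}\{\kappa_1\rho'(x)+o_p(1)\}+n^{-5/6}b^{-3/2}\,\xi_n,
\end{equation}
where $\xi_n\xrightarrow{d}N\big(0,\kappa_2\,\rho(x)^4\sigma_0^{-2}\int k'(y)^2\dd y\big)$.
\end{theo}

Both theorems are proved in Section~\ref{sec:proofs}. For $b\sim n^{-1/5}$, the bounds in~\cite{LM} give $O_p(n^{-19/45})$ for $\hat\lambda_n^{SM}(x)-\tilde\lambda_n^{SG}(x)$, whereas the exact order is $n^{-2/3}$. Expansion~\eqref{eq:SGK} is a counterpart of the higher order expansion of Mammen~\cite{Mam} in regression, and the term $n^{-2/3}\rho'$ also appears in the $L_p$-results of~\cite{LM19} for models with a strong embedding. Here it is established in the Cox model, for the entire range of bandwidths in which the estimators are asymptotically normal at rate $\sqrt{nb}$.

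\section{Discussion}\label{sec:disc}

Theorem~\ref{theo:main} separates the two conclusions of Theorem~3.5 in~\cite{LM}. Asymptotic equivalence of the two estimators needs no local growth of the hazard, while asymptotic normality at rate $\sqrt{nb}$ is equivalent to the growth condition (a).

One consequence concerns undersmoothing. If $\lambda_0$ is twice differentiable at $x$ with $\lambda_0'(x)>0$ and $k$ is symmetric, the interval
\[
\lambda_n^{SI}(x)\pm q\,\Big(\frac{\lambda_n^{SI}(x)\int k^2(y)\dd y}{nb\,\hP(x)}\Big)^{1/2},
\]
with $q$ the appropriate normal quantile, has the nominal asymptotic coverage whenever $nb^3\to\infty$ and $nb^5\to0$. This includes the bandwidth $n^{-1/4}$ and the Weibull hazard with shape $3/2$ used in the simulations of~\cite{LM}. Neither is covered by the theorem there, the hazard because its derivative is unbounded at zero.

Several questions remain. We have treated nondecreasing hazards at interior points and have not considered the bootstrap. The proof that (d) implies (a) uses that $k$ is Lipschitz, while the rest of Theorem~\ref{theo:main} only needs bounded variation. Finally, when the limit at rate $\sqrt{nb}$ is degenerate, we have identified the faster rate and its limit law only in the setting of Corollary~\ref{cor:power}.

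\section{Proofs}\label{sec:proofs}

We write $\osc_IY=\sup_IY-\inf_IY$ and $I_R=I\cap[-R,R]$. Positive constants $c$ and $C$ may change from line to line.

\subsection{Convex minorants}

For $u\le t\le v$ with $u<v$, denote the height of $Y$ above its chord by
\[
Y[u,t,v]=Y(t)-\frac{(v-t)Y(u)+(t-u)Y(v)}{v-u},
\]
and let $\Gamma_IY(t)$ be the supremum of $Y[u,t,v]$ over $u,v\in I$. If $I$ is compact and $Y$ is bounded and lower semicontinuous, then $Y-\Gamma_IY$ is the GCM of $Y$. It is continuous and has left slope $\ell_IY$. Adding an affine function to $Y$ does not change $\Gamma_IY$. For convex $D$,
\begin{equation}\label{eq:green}
D[u,t,v]=-\int_{(u,v)}\frac{(s\wedge t-u)(v-s\vee t)}{v-u}\,D''(\mathrm{d}s)\le0,
\end{equation}
and so
\begin{equation}\label{eq:gap}
0\le\Gamma_I(X+D)\le\Gamma_IX\le\osc_IX,\qquad|\Gamma_IX-\Gamma_IY|\le\osc_I(X-Y).
\end{equation}
For compact $I$ and continuous $X$, integration by parts gives
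\begin{equation}\label{eq:parts}
\int_Ig\,\{\ell_I(X+D)-D'\}\dd t=\int_Ig\dd X+\int_I\Gamma_I(X+D)\dd g .
\end{equation}

\begin{lemma}\label{le:restrict}
Let $J\subset I$ be compact intervals and let $Y$ be bounded and lower semicontinuous on $I$.
\begin{itemize}
\item[(i)] If $\Gamma_IY\le\epsilon$ at both end points of $J$, then $0\le\Gamma_IY-\Gamma_JY\le\epsilon$ on $J$.
\item[(ii)] The function $\ell_JY-\ell_IY$ is nondecreasing on the interior of $J$. It is nonpositive if $I$ and $J$ have the same right end point, and nonnegative if they have the same left end point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_I$ and $C_J$ be the two minorants, so that $C_I\le C_J$ on $J$. For $\epsilon'>\epsilon$, consider the function equal to $\max(C_I,C_J-\epsilon')$ on $J$ and to $C_I$ elsewhere. It coincides with $C_I$ near the end points of $J$, so it is a convex minorant of $Y$. Hence $C_J-\epsilon'\le C_I$, which proves (i).

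If $\Gamma_IY$ has no zero in $J$, then $\ell_IY$ is constant on $J$. Otherwise, $C_I=C_J$ between the first and the last such zero, by (i). To the left of the first zero, $\ell_IY$ is constant and $\ell_JY\le\ell_IY$. To the right of the last one, $\ell_IY$ is constant and $\ell_JY\ge\ell_IY$. This proves the monotonicity in (ii). The signs follow from the definition of $\ell_I$.
\end{proof}

\begin{lemma}\label{le:local}
Let $Q$ and $Q_0$ be real functions of pairs $u<v$ in a closed interval $I$, with $Q_0$ nondecreasing in both arguments. Let $t$ be an interior point of $I$ with $|t|\le R/2$. Let $\epsilon$ be the supremum of $|Q-Q_0|$ over the pairs $u<t\le v$ with $|u|\vee|v|\ge R$. Then restricting $u$ and $v$ to $I_R$ changes $\sup_{u<t}\inf_{v\ge t}Q(u,v)$ by at most $2\epsilon$.
\end{lemma}

\begin{proof}
For $u<-R$ we have $Q(u,v)\le Q_0(-R,v)+\epsilon\le Q(-R,v)+2\epsilon$. Restricting $v$ can only increase the max-min, and by this inequality restricting $u$ afterwards decreases it by at most $2\epsilon$. The opposite bound follows in the same way from $Q(u,v)\ge Q(u,R)-2\epsilon$ for $v>R$.
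\end{proof}

The pairs in Lemma~\ref{le:local} satisfy $v-u\ge(|u|\vee|v|)/2$. Applying the lemma to the difference quotients of $X+D$ and of a convex function $D$, we find for $|t|\le R/2$ that
\begin{equation}\label{eq:local}
\big|\ell_I(X+D)(t)-\ell_{I_R}(X+D)(t)\big|\le\epsilon_R(X):=4\sup_{r\ge R}r^{-1}\osc_{I_r}X .
\end{equation}
The bound does not depend on $D$. As $R\to\infty$, we have $\epsilon_R(W)\to0$ almost surely, and $\E[\epsilon_R(W)]\le C\sum_{j\ge0}(2^jR)^{-1/2}\to0$.

\begin{lemma}\label{le:mgf}
Let $I$ be a closed interval and let $g$ have bounded variation and bounded support. There is a constant $C$ such that, for all convex $D$ and all $\theta\in\R$,
\[
\log\E\exp\{\theta L_g^I(D)\}\le C|\theta|+\tfrac12\theta^2\|g\|_{L_2(I)}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gap}--\eqref{eq:local}, $\E|L_g^I(D)|$ is bounded uniformly in $D$. It remains to bound the centered variable. First let $I$ be compact, and replace $W$ and $D$ by their linear interpolants on a grid of mesh $\delta$. Then $L_g^I(D)$ becomes $\delta\langle\bar g,\Pi(\bar d+\delta^{-1/2}\xi)-\bar d\rangle$. Here $\bar g$ and $\bar d$ are the vectors of cell averages of $g$ and $D'$, $\xi$ is a standard normal vector, and $\Pi$ is the Euclidean projection on the cone of nondecreasing vectors. Since $\Pi$ is a contraction, this is a Lipschitz function of $\xi$ with constant at most $\|g\|_{L_2(I)}$. By the Gaussian concentration inequality~\cite[Theorem~5.5]{BLM}, its centered moment generating function is at most $\exp(\theta^2\|g\|_{L_2(I)}^2/2)$. Let $\delta\to0$, using \eqref{eq:gap}, \eqref{eq:parts} and dominated convergence. For unbounded $I$, apply the result to $I_R$ and use~\eqref{eq:local} and Fatou's lemma.
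\end{proof}

\subsection{Approximation in the Cox model}

For $I=[A,B]$ and $a\in\R$, let $G_a^w(t)=\int_{[A,t)}w\dd\Lambda_n-a\int_A^tw(s)\dd s$, and let $U^w(a)$ be its largest minimizer on $I$. Then $\Gamma_n^{w,I}$ vanishes at $U^w(a)$, and by~\eqref{eq:maxmin} we have the switching relation
\begin{equation}\label{eq:switch}
\lambda_n^{w,I}(t)\le a\quad\Longleftrightarrow\quad U^w(a)\ge t .
\end{equation}
For left-continuous functions $w$ and $G$ of bounded variation, Fubini's theorem gives
\begin{equation}\label{eq:abel}
\int_{[u,v)}w\dd G=w(v)\{G(v)-G(u)\}+\int_{[u,v)}\{G(s+)-G(u)\}\dd(-w)(s).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:order}]
The weight $w=\hP$ is positive and nonincreasing on $I$. Take $G=G_a^1$ and $u=U^1(a)$ in~\eqref{eq:abel}. For $v>u$, the first term on the right is positive and the second is nonnegative, so $G_a^w(v)>G_a^w(u)$. Thus $U^w(a)\le U^1(a)$ for every $a$, and~\eqref{eq:switch} gives the inequality. The left hand side of~\eqref{eq:identity} equals $\int_{[u,v)}w\dd\Gamma_n^{1,I}-[\Gamma_n^{w,I}]_u^v$, so the identity follows from~\eqref{eq:abel} with $G=\Gamma_n^{1,I}$.
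\end{proof}

Let $\m_n(t)=V_n(t)-\int_0^t\Phi_n(s;\beta_0)\dd\Lambda_0(s)$. This is the left-continuous version of a square integrable martingale with predictable variation $n^{-1}\int_0^t\Phi_n(s;\beta_0)\dd\Lambda_0(s)$ and jumps of size $1/n$; see~\cite{ABGK}. Fix $M<\tau_H$. By Doob's inequality,
\begin{equation}\label{eq:doob}
\E\big[\osc_{[u,v]}\m_n\big]\le C\sqrt{(v-u)/n},\qquad 0\le u<v\le M .
\end{equation}
On the event $\{T_{(n)}>M\}$ we have, on $[0,M]$,
\[
\mathrm{d}(\Lambda_n-\Lambda_0)=\frac{\mathrm{d}\m_n}{\hP}+\Big(\frac{\Phi_n(\cdot\,;\beta_0)}{\hP}-1\Big)\dd\Lambda_0 .
\]
Since $1/\hP$ is monotone, \eqref{eq:Phi} and~\eqref{eq:abel} imply that, for both weights $w$,
\begin{equation}\label{eq:noise}
\Big|\int_{[u,v)}w\dd(\Lambda_n-\Lambda_0)\Big|\le O_p(1)\Big\{\osc_{[u,v]}\m_n+\frac{v-u}{\sqrt n}\Big\},
\end{equation}
and that
\begin{equation}\label{eq:freeze}
\Big|\Big[\Lambda_n-\Lambda_0-\frac{\m_n}{\Phi(t)}\Big]_u^v\Big|\le O_p(1)\Big\{\sup_{[u,v]}|\hP-\Phi(t)|\cdot\osc_{[u,v]}\m_n+\frac{v-u}{\sqrt n}\Big\}.
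\end{equation}
The $O_p(1)$ factors do not depend on $u,v,t\in[0,M]$. The next lemma removes the neighborhood of $\tau_H$, where these bounds are not available.

\begin{lemma}\label{le:end}
Suppose that (C1)--(C2) hold. Let $0<y<M<\tau_H$ satisfy $\lambda_0(y+)<\lambda_0(M-)$. With probability tending to one, $\lambda_n^{w,[0,T_{(n)}]}=\lambda_n^{w,[0,M]}$ on $(0,y]$ for both weights $w$.
\end{lemma}

\begin{proof}
Take $I=[0,T_{(n)}]$ and $a\in(\lambda_0(y+),\lambda_0(M-))$. For each $M'\in(M,\tau_H)$, \eqref{eq:Phi}, \eqref{eq:doob} and~\eqref{eq:noise} show that $G_a^w$ converges in probability, uniformly on $[0,M']$, to $G(t)=\int_0^tw_0(s)\{\lambda_0(s)-a\}\dd s$, where $w_0=1$ or $w_0=\Phi$. The function $G$ is strictly decreasing on $[0,y']$ and strictly increasing on $[M_0,\tau_H)$, for some $y<y'\le M_0<M$. For $t>M'$, monotonicity of $\Lambda_n$ gives $G_a^w(t)\ge G_a^w(M')-aw(0)(\tau_H-M')$. Choose $M'$ such that $aw_0(0)(\tau_H-M')<G(M)-G(M_0)$. Then $U^w(a)\in(y,M)$ with probability tending to one. The diagram touches its minorant at $U^w(a)$, so the minorant to the left of this point does not change when the diagram is cut off at $M$.
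\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:approx}]
By (C3), Lemma~\ref{le:end} applies with some $x<y<M<\tau_H$, so we may compute both estimators on $[0,M]$. Let $R$ be so large that $g$ vanishes outside $[-R/2,R/2]$, and put $J=[x-bR,x+bR]$. After rescaling, apply Lemma~\ref{le:local} with $Q$ the ratio in~\eqref{eq:maxmin} and $Q_0$ the same ratio for $\Lambda_0$. As a weighted average of $\lambda_0$, the function $Q_0$ is nondecreasing in both arguments. By~\eqref{eq:noise},
\[
\sup_{|t|\le R/2}\sqrt{nb}\,\big|\lambda_n^{w,[0,M]}-\lambda_n^{w,J}\big|(x+bt)
\le O_p(1)\Big\{\sqrt{nb}\sup_{r\ge bR}\frac{\osc_{[x-r,x+r]\cap[0,M]}\m_n}{r}+\sqrt b\Big\},
\]
where the $O_p(1)$ factor does not depend on $R$. Summing~\eqref{eq:doob} over $r=2^jbR$ shows that the first term in braces has expectation at most $C/\sqrt R$. In view of this bound and~\eqref{eq:local}, it suffices to prove the lemma for fixed $R$, with the estimators computed on $J$ and with $L_g^{[-R,R]}$ in place of $L_g$.

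For $|t|\le R$, let $X_n(t)=\sigma_0^{-1}\sqrt{n/b}\,[\Lambda_n-\Lambda_0]_x^{x+bt}$. The martingale $\sqrt{n/b}\,[\m_n]_{x-bR}^{x+bt}$ has jumps of size $(nb)^{-1/2}\to0$, and its predictable variation tends to $\Phi(x)\lambda_0(x)(t+R)$ in probability. By the martingale central limit theorem~\cite[Theorem~II.5.1]{ABGK} and~\eqref{eq:freeze}, $X_n$ converges weakly to $W$ for the supremum norm on $[-R,R]$.

Up to an affine function, $X_n+D_n$ is the rescaled Breslow estimator. Hence, almost surely,
\[
K_n=-\int X_n\dd g,\qquad S_n=K_n+\int\Gamma_{[-R,R]}(X_n+D_n)\dd g .
\]
By~\eqref{eq:gap}, this expresses $(S_n,K_n)$ as a Lipschitz function of $X_n$, with a constant that does not depend on $D_n$. By~\eqref{eq:parts}, the same function of $W$ is $(L_g^{[-R,R]}(D_n),\int g\dd W)$. Weak convergence to a separable limit is uniform over bounded Lipschitz functions~\cite[Section~1.12]{VW}, and the first assertion follows.

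For the second, use Lemma~\ref{le:order} on $J$, with $u$ and $v$ its end points. The bracket in~\eqref{eq:identity} vanishes, so by~\eqref{eq:gap} and~\eqref{eq:Phi},
\[
\sqrt{nb}\int_{-R}^R\big|\lambda_n^{\hP,J}-\lambda_n^{1,J}\big|(x+bt)\dd t
\le\sigma_0\,\osc_{[-R,R]}X_n\cdot\Big(\frac{\hP(x-bR)}{\hP(x+bR)}-1\Big)=o_p(1).\qedhere
\]
\end{proof}

\subsection{Limits of the Gaussian functional}

\begin{proof}[Proof of Lemma~\ref{le:suff}]
We first show that, almost surely, for every compact interval $I$ and every point of explosion $t\in I$,
\begin{equation}\label{eq:explode}
\Gamma_I(W+D_n)(t)\to0 .
\end{equation}
Let $K$ be the H\"older constant of $W$ on $I$ for the exponent $1/3$, and let $\epsilon>0$. If $\min(t-u,v-t)\le2\epsilon$, then $(W+D_n)[u,t,v]\le W[u,t,v]\le2K(2\epsilon)^{1/3}$. Otherwise, \eqref{eq:green} gives
\[
(W+D_n)[u,t,v]\le\osc_IW-\tfrac\epsilon2D_n''((t-\epsilon,t+\epsilon)),
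\]
which is negative for large $n$. This proves~\eqref{eq:explode}. By \eqref{eq:gap}, \eqref{eq:parts} and dominated convergence, $L_g^{[-R,R]}(D_n)\to\int g\dd W$ for all large $R$. Now let $R\to\infty$ and use~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:nec}]
Suppose that such constants exist. They are bounded by Lemma~\ref{le:mgf}, so along a subsequence $L_g(D_n)$ itself has a nondegenerate normal limit. Write $\nu_n=D_n''$. We may also assume that $\nu_n((s,t))$ converges in $[0,\infty]$ for all rational $s<t$.

\medskip\noindent\emph{Step 1: reduction to one interval.}
The points that have a neighborhood on which $\nu_n$ stays bounded form an open set, and all other points are points of explosion. Let $I$ be the closure of the component of this set that contains $J$. Then $\nu_n$ stays bounded on compact subsets of the interior of $I$, and the finite end points of $I$ are points of explosion. By \eqref{eq:explode}, Lemma~\ref{le:restrict}(i), \eqref{eq:parts} and~\eqref{eq:local},
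\[
L_g(D_n)=L_g^I(D_n)+\sum_{I'}L_g^{I'}(D_n)+o_p(1),
\]
where $I'$ runs over the closures of the components of $\R\setminus I$. The terms involve increments of $W$ over different intervals, so they are independent.

If $I$ is unbounded, put $f=g$. If $I$ is bounded, put $f=g-\bar g$ on $I$, where $\bar g$ is the average of $g$ over $I$. In the latter case $L_g^I(D_n)=L_f^I(D_n)+\bar g\int_I\mathrm{d}W$, and these two terms are independent, because the first depends only on the Brownian bridge over $I$. Let $F_n=L_f^I(D_n)$. Cram\'er's theorem~\cite{Cra} states that if a sum of two independent variables is normal, then each of them is normal, possibly with variance zero. All terms above are tight, so along a further subsequence $F_n\xrightarrow{d}N(\mu,s^2)$, where $s\ge0$, and $s>0$ if $I=\R$. By Lemma~\ref{le:mgf} the moment generating functions converge as well:
\begin{equation}\label{eq:psi}
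\psi(\theta):=\lim_n\log\E e^{\theta F_n}=\theta\mu+\tfrac12\theta^2s^2 .
\end{equation}

Let $Q$ be a primitive of $f$ on $I$, and let $P$ be its GCM on $I$. Both are bounded. Put $p=P'$, $q=Q-P\ge0$ and $\mathcal Z=\{q=0\}$. The finite end points of $I$ belong to $\mathcal Z$. At the other points of $\mathcal Z$, the function $P$ is differentiable and $p=f$. Off $\mathcal Z$, the function $p$ is locally constant. It follows that $p$ and $q'$ are Lipschitz, and that $\mathrm{d}p$ is absolutely continuous and concentrated on $\mathcal Z$. If $I$ is bounded, then $\int_Ip\dd t=0$. If $I$ is a half-line, then $P$ is constant beyond a minimizer of $Q$, so $p$ has bounded support. If $I=\R$, then $p=0$. In particular, $p$ is constant only if it is zero. With $\|\cdot\|$ the norm of $L_2(I)$, we will show that
\begin{gather}
s\le\|p\|,\label{eq:upper}\\
\psi(\theta)-\tfrac12\theta^2\|p\|^2\to\infty\quad\text{as }\theta\to\infty,\qquad\text{if }p\ne0.\label{eq:lower}
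\end{gather}

\medskip\noindent\emph{Step 2: proof of~\eqref{eq:upper}.}
The function $q$ is bounded and Lipschitz, vanishes at the finite end points of $I$, and has a derivative with bounded support. Hence there are smooth cut-off functions $0\le\chi_j\le1$, compactly supported in the interior of $I$, such that $q_j=\chi_jq$ satisfies $q_j'\to q'$ in $L_2(I)$. (Let $\chi_j$ rise over a distance $1/j$ near a finite end point, and over a distance $j$ near an infinite one.) Since $\ell_I(W+D_n)$ is nondecreasing and $q_j\ge0$, integration by parts gives
\[
L_{q_j'}^I(D_n)\le\int q_j\dd\nu_n\le C_j .
\]
Thus $F_n\le L_{f-q_j'}^I(D_n)+C_j$. Lemma~\ref{le:mgf} and~\eqref{eq:psi}, with $\theta\to\infty$, give $s\le\|f-q_j'\|$. The right hand side tends to $\|p\|$.

\medskip\noindent\emph{Step 3: a lower bound with independent terms.}
Assume that $p\ne0$, so that $I\ne\R$. Let $J_1,J_2,\dots$ be the closures of the components of $\{q>0\}$. At most one of them is unbounded, and the lengths of the others have a finite sum. Put $r_i=q'\1_{J_i}$, so that $f=p+\sum_ir_i$ almost everywhere. We claim that
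\begin{equation}\label{eq:split}
L_{r_i}^I(D_n)\ge F_{n,i}:=L_{r_i}^{J_i}(D_n).
\end{equation}
By~\eqref{eq:local} it suffices to check this after intersecting $I$ and $J_i$ with $[-R,R]$, for large $R$. The difference of the two sides is then $\int q'e\dd t$ over $J_i\cap[-R,R]$, where $e$ is integrable and, by Lemma~\ref{le:restrict}(ii), nonincreasing. Integrate by parts. The term $\int q\dd(-e)$ is nonnegative. The boundary terms vanish at the finite end points of $J_i$, where $q$ vanishes at least linearly. At $\pm R$ they are nonnegative, by the signs in Lemma~\ref{le:restrict}(ii). This proves~\eqref{eq:split}.

Choose a compact interval $K$ in the interior of $I$ with $\int_K\mathrm{d}p>0$. Let $\mathcal Z_\delta$ be the set of $t\in\mathcal Z\cap K$ for which $\mathcal Z$ meets both $[t-2\delta,t-\delta]$ and $[t+\delta,t+2\delta]$, and let $u_t$ and $v_t$ be the smallest points of these two intersections. By Lebesgue's density theorem, $\int_{\mathcal Z_\delta}\mathrm{d}p\ge c>0$ for all small $\delta$. Define
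\[
\Psi_\delta(Y)=\int_{\mathcal Z_\delta}\big(Y[u_t,t,v_t]\big)_+\dd p(t).
\]
From \eqref{eq:parts}, \eqref{eq:local} and~\eqref{eq:split} we obtain
\begin{equation}\label{eq:decomp}
F_n\ge\Big\{\int_Ip\dd W+\Psi_\delta(W+D_n)\Big\}+\sum_iF_{n,i} .
\end{equation}
The term in braces is a function of Wiener integrals $\int\varphi\dd W$ with $\varphi\in L_2$ constant on each $J_i$. The variable $F_{n,i}$ is a function of Wiener integrals with $\varphi$ supported on $J_i$, and with $\int\varphi\dd t=0$ if $J_i$ is bounded. These spaces of integrands are mutually orthogonal, so all terms in~\eqref{eq:decomp} are independent.

By the Cameron--Martin formula and Jensen's inequality, for $\theta>0$,
\[
\log\E\exp\Big(\theta\int_Ip\dd W+\theta\Psi_\delta(W+D_n)\Big)\ge\tfrac12\theta^2\|p\|^2+\theta\,\E\,\Psi_\delta(W+D_n+\theta P).
\]
The variable $W[u_t,t,v_t]$ is centered normal with variance at least $\delta/2$. By~\eqref{eq:green}, $(D_n+\theta P)[u_t,t,v_t]\ge-C\delta(1+\theta\delta)$ for small $\delta$, uniformly in $n$. Take $\delta=\eta\theta^{-2/3}$ with $\eta$ small and fixed. Then, for all large $\theta$ and all $n$,
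\begin{equation}\label{eq:gain}
\theta\,\E\,\Psi_\delta(W+D_n+\theta P)\ge c\,\theta\big(\sqrt\delta-C\delta-C\theta\delta^2\big)\ge c\,\theta^{2/3}.
\end{equation}

\medskip\noindent\emph{Step 4: proof of~\eqref{eq:lower}.}
We show that the terms $F_{n,i}$ reduce this bound by only $o(\theta^{2/3})$. If $J_i$ is bounded, let $B_i$ be the Brownian bridge obtained by subtracting from $W$ its chord over $J_i$. Let $C_{n,i}$ be the GCM of $B_i+D_n$ on $J_i$. Then
\begin{equation}\label{eq:bridge}
F_{n,i}=-\int_{J_i}(C_{n,i}-D_n)\,q''\dd t,\qquad\min B_i\le C_{n,i}-D_n\le B_i,
\end{equation}
so $|F_{n,i}|\le C|J_i|\sup|B_i|$. A standard bridge $B$ satisfies $\log\E e^{-y\sup|B|}\ge-Cy^{2/3}$ for all $y>0$. For $y\le1$ this follows from Jensen's inequality. For $y>1$ it follows from the classical small ball bound $\p(\sup|B|\le\epsilon)\ge e^{-C/\epsilon^2}$, $0<\epsilon\le1$, with $\epsilon=y^{-1/3}$. By Brownian scaling,
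\begin{equation}\label{eq:loss1}
\log\E e^{\theta F_{n,i}}\ge-C\theta^{2/3}|J_i|\qquad\text{for all $n$, $i$ and }\theta>0 .
\end{equation}

For each fixed $i$, whether $J_i$ is bounded or not, there is a better bound. We claim that
\begin{equation}\label{eq:loss2}
\liminf_n\p(F_{n,i}>-\epsilon)\ge c_i\epsilon^2,\qquad0<\epsilon\le1 .
\end{equation}
Let $t_0$ be a finite end point of $J_i$. By the choice of the subsequence, one of the following two cases occurs.

In the first case, $\nu_n(K')\to0$ for every compact set $K'$ in the interior of $J_i$. Let $J'=J_i\cap[-R,R]$. We have $\Gamma_{J'}(W+D_n)\le\Gamma_{J'}W$, and $D_n[u,t,v]\to0$ whenever $u$ and $v$ are interior points of $J'$. Hence $\Gamma_{J'}(W+D_n)\to\Gamma_{J'}W$ pointwise, and \eqref{eq:parts} and~\eqref{eq:local} give $F_{n,i}\to F:=L_{r_i}^{J_i}(0)$ almost surely. If $J_i$ is bounded, the GCM of $B_i$ lies between $\min B_i$ and $0$. So $|F|\le C\epsilon$ on the event $\{\min B_i>-\epsilon\}$, which has probability $1-e^{-2\epsilon^2/|J_i|}$. If $J_i$ is unbounded, consider the event that $W(t)-W(t_0)>-\epsilon(1+|t-t_0|)$ on $J_i$, which has probability $1-e^{-2\epsilon^2}$. The function $\int_{t_0}^t\ell_{J_i}W$ is the limit, as $R\to\infty$, of the GCM of $W-W(t_0)$ on $J'$. On this event it therefore lies between $-\epsilon(1+|t-t_0|)$ and $0$, and again $|F|\le C\epsilon$. This gives~\eqref{eq:loss2}.

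In the second case, $\liminf_n\nu_n(K')>0$ for some compact interval $K'$ in the interior of $J_i$. Let $\bar D_n$ be a convex function whose second derivative is the restriction of $\nu_n$ to $K'$, and which is constant on the side of $K'$ opposite to $t_0$. Then $D_n-\bar D_n$ is convex and $\|\bar D_n'\|_{L_2(J_i)}$ is bounded. With $X=W+\bar D_n$, integration by parts gives
\[
F_{n,i}=\int_{J_i}r_i\big\{\ell_{J_i}(X+D_n-\bar D_n)-(D_n-\bar D_n)'\big\}\dd t+\int_{K'}q\dd\nu_n .
\]
For large $n$, the last term exceeds a positive constant. Let $\mathcal A$ be the set of continuous paths $Y$ with $|Y(t)-Y(t_0)|\le\eta(1+|t-t_0|)$ on $J_i$. By \eqref{eq:gap}--\eqref{eq:local}, the first term is at most $C\eta$ in absolute value when $X\in\mathcal A$. Hence, for small fixed $\eta$, $X\in\mathcal A$ implies $F_{n,i}>0$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
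\p(X\in\mathcal A)\ge\p(W\in\mathcal A)^2\exp\big(-\|\bar D_n'\|_{L_2(J_i)}^2\big)\ge c_i>0 .
\]
This completes the proof of~\eqref{eq:loss2}.

Taking $\epsilon=1/\theta$ in~\eqref{eq:loss2}, we get $\liminf_n\log\E e^{\theta F_{n,i}}\ge-C_i\log\theta$ for $\theta\ge2$. By~\eqref{eq:bridge}, $\sum_i\E|F_{n,i}|<\infty$. Independence, together with Jensen's inequality for the tail of the series, therefore gives $\log\E\exp(\theta\sum_iF_{n,i})\ge\sum_i\log\E e^{\theta F_{n,i}}$. Combining \eqref{eq:decomp}, \eqref{eq:gain}, \eqref{eq:loss1} and Fatou's lemma, we find for large $\theta$ that
\[
\psi(\theta)-\tfrac12\theta^2\|p\|^2\ge\theta^{2/3}\Big\{c-\sum_i\min\big(C|J_i|,\ C_i\theta^{-2/3}\log\theta\big)\Big\}.
\]
The sum tends to zero as $\theta\to\infty$, by dominated convergence. This proves~\eqref{eq:lower}.

\medskip\noindent\emph{Step 5: the contradiction.}
If $I=\R$, then $p=0$ and $s>0$, which contradicts~\eqref{eq:upper}. So let $I$ have a finite end point $t_0$. Steps 2--4 apply equally to $-f$, with $-\mu$ in place of $\mu$ and with the slope $p^*$ of the GCM of $-Q$ in place of $p$. If $p=p^*=0$, then $Q\ge Q(t_0)$ and $-Q\ge-Q(t_0)$ on $I$. Then $f=0$, which is impossible because $g$ is not constant on $J$. Changing the sign of $f$ if necessary, we may assume that $p\ne0$. Now \eqref{eq:psi}--\eqref{eq:lower} force $s=\|p\|>0$ and $\mu>0$. By~\eqref{eq:upper} for $-f$, we have $\|p^*\|\ge s>0$. The same reasoning then gives $-\mu>0$, a contradiction.
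\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The assumption on $\lambda_0$ implies (C3), and if $c=\infty$ it implies (a). Let $c<\infty$, put $b_*=n^{-1/(2\alpha+1)}$, and let $\lambda_n$ be $\tilde\lambda_n$ or $\hat\lambda_n$. We apply Lemma~\ref{le:approx} with bandwidth $b_*$ and step functions $g$. For this bandwidth, $\sigma_0D_n(t)\to a|t|^{\alpha+1}/(\alpha+1)$ locally uniformly. By \eqref{eq:gap}--\eqref{eq:local}, the finite dimensional distributions of the convex functions
\[
C_n(t)=\sqrt{nb_*}\int_0^t\{\lambda_n(x+b_*s)-\lambda_0(x)\}\dd s
\]
converge to those of $C_\infty(t)=\int_0^t\ell(s)\dd s$. By Skorokhod's representation we may assume almost sure convergence at all rational $t$. Convexity then gives $C_n'(t_n)\to\ell(t)$ whenever $t_n\to t$ and $\ell$ is continuous at $t$, and it shows that the $C_n'$ are locally uniformly bounded. Almost surely $\ell$ is continuous at $0$. Indeed, at a jump the process would touch its GCM and so have a supporting line at $0$, which the law of the iterated logarithm excludes. The normalized estimator equals $\int k(y)C_n'(-yb/b_*)\dd y$, and bounded convergence finishes the proof.
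\end{proof}

\subsection{Second order results}

In this subsection $\E[e^{2\beta_0'Z}]<\infty$. The functions $(u,z)\mapsto\1_{\{u\ge t\}}e^{\beta_0'z}$ then form a VC class with square integrable envelope, so \cite[Theorem~2.14.1]{VW} and~\eqref{eq:Phi} give
\begin{equation}\label{eq:Phi2}
\sup_t|\hP(t)-\Phi(t)|=O_p(n^{-1/2}).
\end{equation}
Following Durot and Musta~\cite{DM}, we embed $V_n$ instead of the Breslow estimator. Put $U_i=H^{uc}(T_i)$ if $\Delta_i=1$, and otherwise draw $U_i$ uniformly from $(H^{uc}(\infty),1)$. The $U_i$ are uniform on $(0,1)$. By the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT}, on a suitable probability space there are Brownian motions $W_n$ with
\[
\sup_t\Big|V_n(t)-H^{uc}(t)-n^{-1/2}\big\{W_n(H^{uc}(t))-H^{uc}(t)W_n(1)\big\}\Big|=O_p(n^{-1}\log n).
\]
We extend $W_n$ to a two-sided Brownian motion. For $M<\tau_H$, the function $H^{uc}$ is Lipschitz on $[0,M]$. Together with~\eqref{eq:Phi2} this yields, uniformly in $0\le u<v\le M$,
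\begin{equation}\label{eq:embed}
[\m_n]_u^v=n^{-1/2}\big[W_n\circ H^{uc}\big]_u^v+O_p\Big(\frac{v-u}{\sqrt n}+\frac{\log n}n\Big).
\end{equation}
By L\'evy's modulus of continuity and~\eqref{eq:noise}, uniformly in $[u,v]\subset[0,M]$ with $v-u\ge n^{-1/2}$,
\begin{equation}\label{eq:modulus}
\osc_{[u,v]}(\Lambda_n-\Lambda_0)=O_p\Big(\sqrt{(v-u)n^{-1}\log n}\Big).
\end{equation}
We write $\Gamma_n=\Lambda_n-\tilde\Lambda_n$ and $\delta_n=(n^{-1}\log n)^{1/3}$.

\begin{proof}[Proof of Theorem~\ref{theo:KW}]
Inside the given neighborhood, which we may take to be a relatively open interval, choose a compact neighborhood $[A',B']$ of $[A,B]$ and points $B'<y<M$. By Lemma~\ref{le:end} we may compute the minorant on $[0,M]$. For $t\in[A',B']$ and $s\in[0,M]$, the growth condition and the monotonicity of $\lambda_0$ give
\[
\Lambda_0(s)-\Lambda_0(t)-\lambda_0(t)(s-t)\ge c\,(s-t)^2 .
\]
Comparing this with~\eqref{eq:modulus}, we obtain
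\begin{equation}\label{eq:U}
\sup_{t\in[A',B']}|U^1(\lambda_0(t))-t|=O_p(\delta_n).
\end{equation}
The points $U^1(\lambda_0(t))$ and the origin are zeros of $\Gamma_n$. Hence every $t\in[A,B]$ lies between two zeros of $\Gamma_n$ whose distance is $O_p(\delta_n)$, uniformly in $t$. By Lemma~\ref{le:restrict}(i) and~\eqref{eq:gap}, $\Gamma_n(t)$ is at most the oscillation of $\Lambda_n-\Lambda_0$ between these zeros. This is $O_p(\delta_n^2)$ by~\eqref{eq:modulus}.
\end{proof}

For $\gamma>0$, let $\zeta_\gamma(z)$ be the height at $z$ of $s\mapsto W(s)+\gamma s^2$ above its GCM on $\R$. Let $\zeta_\gamma^r(z)$ be the same height for the GCM on $[z-r,z+r]$. These processes are stationary. By Brownian scaling, $\zeta_\gamma$ has the law of $\gamma^{-1/3}\zeta(\gamma^{2/3}\,\cdot)$.

\begin{lemma}\label{le:zeta}
Uniformly for $\gamma,\gamma'$ in a compact subset of $(0,\infty)$, we have $\E[\zeta_\gamma(0)^2]\le C$ and
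\begin{equation}\label{eq:mix}
\E\big[(\zeta_\gamma(0)-\zeta_\gamma^r(0))^2\big]\le Ce^{-cr^3},\qquad|\cov(\zeta_\gamma(z),\zeta_{\gamma'}(z'))|\le Ce^{-c|z-z'|^3}.
\end{equation}
The map $\gamma\mapsto\zeta_\gamma(0)$ is continuous in $L_2$, and $\kappa_1,\kappa_2\in(0,\infty)$. If $f_n\to f$ in $L_2(\R)$, with bounded supports, and $N=N_n\to\infty$, then
\begin{equation}\label{eq:clt}
\sqrt N\int\{\zeta_\gamma(Ny)-\E\zeta_\gamma(0)\}f_n(y)\dd y\xrightarrow{d}N\big(0,\gamma^{-4/3}\kappa_2\|f\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\zeta_\gamma^r(0)\le\zeta_\gamma(0)\le-\min_s\{W(s)+\gamma s^2\}$, and the last variable has all moments. The minimizers of $W(s)+\gamma(s\mp r/2)^2$ are zeros of $\zeta_\gamma$. If they lie in $[0,r]$ and $[-r,0]$, respectively, then $\zeta_\gamma^r(0)=\zeta_\gamma(0)$. By time inversion, the probability that this fails is at most
\[
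4\,\p\big(W(s)\le-\gamma rs/2\text{ for some }s\ge r/2\big)\le4e^{-\gamma^2r^3/16}.
\]
This gives the first bound in~\eqref{eq:mix}. The second follows because the versions truncated at $r=|z-z'|/2$ are independent; it holds for truncated variables as well. Continuity in $\gamma$ follows from~\eqref{eq:mix} and $|\zeta_\gamma^r-\zeta_{\gamma'}^r|\le|\gamma-\gamma'|r^2$.

For any stationary process, the variance of an expression as in~\eqref{eq:clt} is at most $\|f_n\|_2^2$ times the $L_1$-norm of the covariance function. By~\eqref{eq:mix}, we may therefore replace $f_n$ by a fixed step function and $\zeta_\gamma$ by $\zeta_\gamma^r$, with arbitrarily small error in $L_2$. The integrals of $\zeta_\gamma^r$ over consecutive unit intervals form a stationary, finitely dependent, square integrable sequence. The central limit theorem for such sequences gives~\eqref{eq:clt}.

It remains to prove $\kappa_2>0$, which also implies $\kappa_1>0$. For $0\le j<N$, let $\varphi_j$ be the tent function on $[3j+1,3j+2]$ with slopes $\pm1$, and let $\xi_j=\int\varphi_j'\dd W$. The $\xi_j$ are independent standard normal variables, independent of $W^0=W-\sum_j\xi_j\varphi_j$. Let $A_j$ be the event that, on $[3j+1,3j+2]$, the function $W^0(s)+s^2$ lies above its chord over $[3j,3j+3]$. Its probability is positive and does not depend on $j$. Let $\mathcal J$ be the set of $j$ for which $A_j$ occurs and $\xi_j>0$. Condition on $W^0$, on $\mathcal J$, and on the $\xi_j$ with $j\notin\mathcal J$. This determines the GCM of $W(s)+s^2$, since the remaining $\xi_j$ only affect parts of the graph that lie above a chord. These $\xi_j$ are conditionally independent and half-normal, and each contributes $\xi_j/4$ to $\int_0^{3N}\zeta(s)\dd s$. The variance of this integral is thus at least $N\p(A_0)(1-2/\pi)/32$. It also equals $3N\kappa_2+o(N)$.
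\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:second}]
The assumptions imply (C3), and Theorem~\ref{theo:KW} applies to a small interval $[A,B]$ with $0<A<x<B$. Let $r_n=n^{-1/3}\log n$. We combine Taylor's formula for $\Lambda_0$ with \eqref{eq:freeze}, \eqref{eq:Phi2} and~\eqref{eq:embed}. We also linearize $H^{uc}$, which changes the argument of $W_n$ by $O(r_n^2)$ and hence its value by $O_p(r_n\sqrt{\log n})$. Uniformly for $t\in[A,B]$ and $|s-t|\le r_n/h(t)$, this gives
\[
\begin{split}
\Lambda_n(s)-\Lambda_n(t)={}&\lambda_0(t)(s-t)+\tfrac12\lambda_0'(t)(s-t)^2\\
&+\frac{W_n\big(H^{uc}(t)+h(t)(s-t)\big)-W_n(H^{uc}(t))}{\sqrt n\,\Phi(t)}+O_p(n^{-5/6}\log^2n).
\end{split}
\]
By~\eqref{eq:U} and Lemma~\ref{le:restrict}(i), with probability tending to one, $\Gamma_n(t)$ can be computed on this window for all $t\in[A,B]$. Define $\zeta_\gamma$ from the Brownian motion $n^{1/6}W_n(n^{-1/3}\,\cdot)$, and put $\gamma(t)=\lambda_0'(t)\Phi(t)/(2h(t)^2)$. From~\eqref{eq:gap} we get, uniformly in $t\in[A,B]$,
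\[
n^{2/3}\Gamma_n(t)=\Phi(t)^{-1}\zeta_{\gamma(t)}^{\log n}\big(n^{1/3}H^{uc}(t)\big)+O_p(n^{-1/6}\log^2n).
\]

Let $Y_n(t)=\Phi(t)^{-1}\zeta_{\gamma(t)}(n^{1/3}H^{uc}(t))$, so that $\E[Y_n(t)]=\kappa_1\rho(t)$. Let $N=n^{1/3}b\to\infty$, and let $f$ be a bounded measurable function with bounded support. By~\eqref{eq:mix},
\begin{equation}\label{eq:int}
n^{2/3}\int\Gamma_n(x+bs)f(s)\dd s=\kappa_1\int\rho(x+bs)f(s)\dd s+N^{-1/2}\xi_n(f)+O_p(n^{-1/6}\log^2n),
\end{equation}
where $\xi_n(f)=\sqrt N\int(Y_n-\E Y_n)(x+bs)f(s)\dd s$. Replacing $\Phi(t)$ and $\gamma(t)$ in $Y_n(t)$ by their values at $x$ changes $\xi_n(f)$ by a term with vanishing variance. This follows from the $L_2$-continuity in Lemma~\ref{le:zeta}, the covariance bound in~\eqref{eq:mix}, and dominated convergence. After the substitution $y=\{H^{uc}(x+bs)-H^{uc}(x)\}/b$, the weight $f$ becomes a function that tends in $L_2$ to $f(y/h(x))/h(x)$. Hence~\eqref{eq:clt} shows that $\xi_n(f)$ is asymptotically centered normal with variance
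\[
\frac{\kappa_2\|f\|_2^2}{\Phi(x)^2\gamma(x)^{4/3}h(x)}=\kappa_2\,\rho(x)^4\sigma_0^{-2}\|f\|_2^2 .
\]

With $g(s)=k(-s)$, integration by parts gives $\tilde\lambda_n^{SG}(x)-\lambda_n^s(x)=b^{-1}\int\Gamma_n(x+bs)g'(s)\dd s$. Apply~\eqref{eq:int} with $f=g'$. The first term on the right equals $-b\{\kappa_1\rho'(x)+o(1)\}$. The last term is $o_p(b+N^{-1/2})$, because $b+N^{-1/2}\ge n^{-1/9}$. This proves~\eqref{eq:SGK}.

We turn to~\eqref{eq:SMSG}. By \eqref{eq:switch} and~\eqref{eq:U}, $\sup_{[A,B]}|\tilde\lambda_n-\lambda_0|=O_p(\delta_n)$. Fix $s<t$, and divide $[x+bs,x+bt)$ into cells with lengths between $n^{-2/5}$ and $2n^{-2/5}$. By~\eqref{eq:modulus}, the oscillation of $\Gamma_n$ on a cell is uniformly $O_p(n^{-7/10}\sqrt{\log n}+n^{-2/5}\delta_n)=o_p(n^{-2/3})$. By~\eqref{eq:Phi2}, the mass that $\mathrm{d}(-\hP)$ gives to a cell is its length times $-\Phi'(x)+o_p(1)$, again uniformly. Using~\eqref{eq:int} with $f=\1_{[s,t]}$, we conclude that
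\begin{equation}\label{eq:lln}
\frac{n^{2/3}}b\int_{[x+bs,x+bt)}\Gamma_n(u+)\dd(-\hP)(u)\to-(t-s)\kappa_1\rho(x)\Phi'(x)
\end{equation}
in probability.

With probability tending to one, both $\tilde\lambda_n$ and $\hat\lambda_n$ jump in any given interval $(x+bs,x+bt)$. Indeed, by Lemmas~\ref{le:approx} and~\ref{le:mgf}, their averages over the two halves of this interval differ from those of $\lambda_0$ by $O_p((nb)^{-1/2})=o_p(b)$, while the two averages of $\lambda_0$ differ by an amount of order $b$. Now use~\eqref{eq:identity} with $I=[0,T_{(n)}]$. The bracket is nonpositive if $u$ is a jump of $\hat\lambda_n$ and $v$ is a jump of $\tilde\lambda_n$. It is nonnegative if $u$ is a jump of $\tilde\lambda_n$ and $v$ is a jump of $\hat\lambda_n$. Choose a pair of the first kind outside $[x+bs,x+bt]$ and a pair of the second kind inside it, each within $\epsilon b$ of the end points. Since $\hat\lambda_n\ge\tilde\lambda_n$, the integral over $[x+bs,x+bt]$ lies between the integrals for these two pairs. Applying~\eqref{eq:lln} and letting $\epsilon\downarrow0$, we obtain
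\[
n^{2/3}\int_s^t(\hat\lambda_n-\tilde\lambda_n)(x+by)\dd y\to-(t-s)\kappa_1\rho(x)\frac{\Phi'(x)}{\Phi(x)}
\]
in probability. The integrand is nonnegative, so uniform approximation of $g$ by step functions gives the convergence in~\eqref{eq:SMSG}. Finally, the limit is positive. For $u<v$,
\[
\Phi(u)-\Phi(v)\ge\E\big[\Delta e^{\beta_0'Z}\1_{\{u\le T<v\}}\big]=\int_u^v\Phi(s;2\beta_0)\lambda_0(s)\dd s,
\]
and therefore $\Phi'(x)<0$.
\end{proof}

\end{document}
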